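\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}

\newcommand{\E}{\mathfrak{E}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ph}{\varphi}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\TTR}{\mathcal{T}_{\mathrm{r}}}
\newcommand{\TR}{\cdot_{\TTR}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Independence of local functionals and the renormalized time-ordered product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
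\maketitle

\begin{abstract}
Fredenhagen and Rejzner proved that the algebra of multilocal functionals is the symmetric algebra over the local functionals which vanish at the origin. This theorem turns the renormalized time-ordered product into an associative binary operation. We give a shorter proof. Finitely many linearly independent real local functionals, normalized in this way, have independent differentials at a suitable field configuration. Their joint range therefore contains an open set, and no polynomial relation can hold between them. The argument uses only first derivatives and involves no induction. The graded version needed in the Batalin-Vilkovisky formalism is obtained as a consequence.
\end{abstract}

\section{Introduction}

Causal perturbation theory \cite{EG,BF,HW} constructs time-ordered products as symmetric multilinear maps $\TT_n$ on local functionals. The values of these maps are in general not local, so they cannot be used again as arguments. For applications such as the Batalin-Vilkovisky formalism one wants a binary product, and the natural way to get one is to transport the pointwise product with the operator
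\[
F_1\cdots F_n\longmapsto \TT_n(F_1,\dots,F_n)\,.
\]
The difficulty is that this operator might be ill defined, since a functional could have essentially different expressions as a polynomial in local functionals.

Fredenhagen and Rejzner \cite[Theorem 3.1]{FR} showed that this does not happen. Their proof starts from a relation of degree $d$ and takes its $d$th functional derivative. Away from the diagonals of $M^d$, where $M$ is the spacetime, only the leading term survives. A gluing argument makes its $d$ field arguments independent, continuity restores the diagonals, and a $d$-fold integration shows that the term is zero. The procedure is then repeated in each lower degree. Rejzner's thesis \cite[Section 5.2.3]{Rej} approaches the factorization by reconstructing functions on the jet bundle from a given multilocal functional. The theorem is quoted in \cite{FRnotes} and is still used in recent work \cite{Meas}; see also \cite{GR} for a cochain level refinement of multilocal functionals and their time ordering. We know of no published proof which is shorter than that of \cite{FR}.

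In the present paper we never differentiate or decompose the relation. We look only at the local functionals $F_1,\dots,F_n$ which occur in it, and show that their values can be varied independently. Linear independence provides $n$ configurations and $n$ points at which the Euler-Lagrange expressions form an invertible matrix. By locality, one configuration can do the work of all $n$. At this configuration the map $(F_1,\dots,F_n)$ is a submersion, which excludes relations of all degrees at once. Higher functional derivatives, their support properties, functionals of several fields and the descent in the degree are no longer needed.

The ingredients are not new. Gluing configurations near distinct points, continuity in these points and integration from the origin all appear in \cite{FR}. Passing from independent differentials to algebraic independence is the easy half of the Jacobian criterion (compare \cite[Section 3.10]{Hum}), and independent variations at separate points are familiar from the isoperimetric problem \cite[Section 12]{GF}. Our contribution is the observation that, applied to the generators, these steps already give the whole theorem.

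\section{Local and multilocal functionals}\label{setting}

Let $M$ be a spacetime with volume form $dx$. We only use that $M$ is a manifold of positive dimension. As in \cite{FR} we begin with the real scalar field, whose configuration space is $\E(M)=\mathcal{C}^\infty(M,\RR)$. Fields with several components are treated in Remark \ref{bundles}.

A functional $F:\E(M)\to\CC$ is \emph{local} if
\be\label{local}
F(\ph)=\int dx\, f(j_x\ph)\,,
\ee
where $j_x\ph$ is the jet of $\ph$ at $x$, and $f$ is a smooth function on the jet bundle which vanishes for $x$ outside a compact set. Such an $F$ is smooth on each finite dimensional subspace of $\E(M)$. Differentiation under the integral and integration by parts give
\be\label{variation}
\frac{d}{dt}\Big|_{t=0}F(\ph+th)=\int dx\, F^{(1)}(\ph)(x)\,h(x)\,,\qquad h\in\E(M)\,,
\ee
where $F^{(1)}(\ph)$ is the Euler-Lagrange expression of $f$ evaluated on $\ph$. It is compactly supported and is built from the derivatives of $\ph$ at $x$. In particular:
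\begin{itemize}
\item[\textbf{L1.}] $F^{(1)}(\ph)(x)$ is continuous in $x$.
\item[\textbf{L2.}] If $\ph=\psi$ near $x$, then $F^{(1)}(\ph)(x)=F^{(1)}(\psi)(x)$.
\end{itemize}

We write $\F_\loc(M)$ for the space of local functionals and $\F^{(0)}_\loc(M)$ for the subspace defined by $F(0)=0$. The algebra $\F(M)$ of \emph{multilocal} functionals consists of the finite sums of pointwise products of local ones, constants included. Let $S^\bullet\F^{(0)}_\loc(M)$ be the symmetric algebra over $\CC$, formed with algebraic tensor products. Pointwise multiplication defines a homomorphism of unital algebras
\[
m:S^\bullet\F^{(0)}_\loc(M)\to\F(M)\,.
\]

\section{Renormalized time-ordered product}

\subsection{Independence of local functionals}

A choice of basis of $\F^{(0)}_\loc(M)$ identifies $S^\bullet\F^{(0)}_\loc(M)$ with the algebra of polynomials in the basis elements. The injectivity of $m$ thus means that linear independence implies algebraic independence.

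\begin{theorem}[Fredenhagen, Rejzner]\label{main}
The homomorphism $m:S^\bullet\F^{(0)}_\loc(M)\to\F(M)$ is bijective.
\end{theorem}

\begin{proof}
Surjectivity follows from $F=F(0)+(F-F(0))$. For injectivity, choose a basis of $\F^{(0)}_\loc(M)$ consisting of real functionals, which is possible since this space is closed under taking real and imaginary parts. An element of $\ker m$ is a polynomial in finitely many basis elements $F_1,\dots,F_n$ which vanishes on the range of
\[
\Phi=(F_1,\dots,F_n):\E(M)\to\RR^n\,.
\]
So it suffices to show that this range contains a nonempty open set.

The vectors $\Phi^{(1)}(\psi)(x)$, with $\psi\in\E(M)$ and $x\in M$, span $\RR^n$. Indeed, if $c$ is orthogonal to all of them, then $c\cdot\Phi$ has zero derivative by \eqref{variation}. Hence $c\cdot\Phi=c\cdot\Phi(0)=0$, and $c=0$ by linear independence. We can therefore choose $\psi_j$ and $x_j$ with
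\[
\det\big(\Phi^{(1)}(\psi_1)(x_1),\dots,\Phi^{(1)}(\psi_n)(x_n)\big)\neq0\,.
\]
By \textbf{L1} this persists when the $x_j$ are moved slightly, so we may assume that they are distinct. Put $\ph=\sum_j\chi_j\psi_j$, where the smooth function $\chi_j$ equals $1$ near $x_j$ and $0$ near the other points. By \textbf{L2} we have $\Phi^{(1)}(\ph)(x_j)=\Phi^{(1)}(\psi_j)(x_j)$, so the values of the single function $\Phi^{(1)}(\ph)$ span $\RR^n$.

A vector orthogonal to all the integrals $\int dx\,\Phi^{(1)}(\ph)\,h$ is orthogonal to all these values, and so is zero. Hence there are $h_1,\dots,h_n\in\E(M)$ whose integrals form a basis of $\RR^n$. By \eqref{variation} the map $t\mapsto\Phi(\ph+\sum_j t_jh_j)$ has an invertible Jacobian at $t=0$, and by the inverse function theorem in $\RR^n$ its range contains a nonempty open set.
\end{proof}

\begin{remark}\label{bundles}
The proof also applies when $\E(M)$ is the space of smooth sections of a real vector bundle of finite rank. In a local frame, $\Phi^{(1)}(\psi)(x)$ then has components $\Phi^{(1)}_\alpha(\psi)(x)\in\RR^n$. One chooses a basis of the form $\Phi^{(1)}_{\alpha_j}(\psi_j)(x_j)$ and moves each $x_j$ within the domain of its frame. Nothing else changes.
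\end{remark}

\begin{remark}
Local functionals are often defined as smooth additive functionals with a regularity condition which makes $F^{(1)}(\ph)$ a test function \cite{BDF,BDLR}. The proof covers this definition too. Property \textbf{L1} is then given, and \textbf{L2} follows by differentiating at $t=0$ the additivity relation
\[
F(th+\ph+\psi)=F(th+\ph)-F(\ph)+F(\ph+\psi)\,,\qquad \supp\,h\cap\supp\,\psi=\emptyset\,.
\]
\end{remark}

\subsection{Time ordering as a binary operation}

For completeness we recall how the product is obtained from the theorem, following \cite{FR}. Let $\F_\mc(M)\supset\F(M)$ be the space of microcausal functionals, whose definition plays no role here. Causal perturbation theory \cite{EG,BF,HW,BDF} supplies symmetric multilinear maps $\TT_n:\F_\loc(M)^n\to\F_\mc(M)[[\hbar]]$, with $\TT_0=1$. We need only two of their properties:
\begin{itemize}
\item[\textbf{T1.}] $\TT_n(F_1,\dots,F_n)=F_1\cdots F_n+O(\hbar)$.
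\item[\textbf{T2.}] $\TT_{n+1}(1,F_1,\dots,F_n)=\TT_n(F_1,\dots,F_n)$.
\end{itemize}

\begin{corollary}
For any such family there is a unique linear map $\TTR:\F(M)\to\F_\mc(M)[[\hbar]]$ with
\be\label{Tr}
\TTR(F_1\cdots F_n)=\TT_n(F_1,\dots,F_n)
\ee
for all $n$ and all local $F_i$. Its termwise extension to $\F(M)[[\hbar]]$ is injective. On the image of this extension,
\[
A\TR B:=\TTR\big(\TTR^{-1}A\cdot\TTR^{-1}B\big)
\]
is an associative and commutative product, and $\TT_1F_1\TR\cdots\TR\TT_1F_n=\TT_n(F_1,\dots,F_n)$.
\end{corollary}

\begin{proof}
The $\TT_n$ define a linear map on $S^\bullet\F^{(0)}_\loc(M)$. Let $\TTR$ be its composition with $m^{-1}$. Then \eqref{Tr} holds for $F_i\in\F_\loc^{(0)}(M)$. By \textbf{T2} it remains true if some factors are constant, and by multilinearity it holds in general. It determines $\TTR$ because the products span $\F(M)$. By \textbf{T1}, $\TTR$ preserves the lowest nonzero coefficient of a power series, so it is injective. Thus $\TR$ is the pointwise product transported by a linear bijection, and the last formula is \eqref{Tr}.
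\end{proof}

\section{Conclusions and outlook}

We have derived the theorem of Fredenhagen and Rejzner from the existence of one configuration at which a given finite family of local functionals is a submersion. The proof rests on the normalization $F(0)=0$ and on \textbf{L1} and \textbf{L2}, and none of the three can be omitted. Without the normalization there is the relation $1\cdot 1=1$. Without \textbf{L1} one could take $\ph(x_0)$ and its square, and without \textbf{L2} a smeared field and its square.

The argument gives somewhat more than was asked for. Since the range of $\Phi$ contains an open set, there is no relation between $F_1,\dots,F_n$ given by a nonzero entire function. For example, the exponentials $e^{iF}$, $F\in\F^{(0)}_\loc(M)$, are linearly independent. On the other hand, the argument is finite dimensional. It gives no formula for $m^{-1}$ and does not address topological completions of the symmetric algebra. Neither is part of the theorem or needed for the construction of $\TR$.

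\appendix
\section{Graded fields}

In \cite{FR} the theorem is stated without a grading and later used in the presence of ghosts and antifields. We show here that the graded statement follows from Theorem \ref{main} by polarization.

Let $B_0\oplus B_1$ be a $\mathbb{Z}_2$-graded real vector bundle of finite rank over $M$, and let $\Lambda_N$ be the real Grassmann algebra on $\theta_1,\dots,\theta_N$, with monomial basis $\theta^I$. Let $\E_N(M)$ be the space of configurations $\ph=\sum_I\theta^I\ph_I$, where $\ph_I$ is a section of $B_0$ for even $|I|$ and of $B_1$ for odd $|I|$. This is the space of sections of an ordinary vector bundle.

Local functionals are defined by \eqref{local}, with $f$ smooth in the even and polynomial in the odd jet coordinates, and evaluated by Taylor expansion in the nilpotent parts. Two functionals are identified if they agree on $\E_N(M)$ for all $N$. It is immediate that the coefficients in $F(\ph)=\sum_I\theta^IF^I(\ph)$ are ordinary local functionals on $\E_N(M)$, and that $F$ commutes with renaming the generators $\theta_a$. The symbol $S^\bullet$ now denotes the free graded commutative algebra.

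\begin{proposition}
The homomorphism $m:S^\bullet\F^{(0)}_\loc(M)\to\F(M)$ is bijective also for graded fields.
\end{proposition}

\begin{proof}
Surjectivity is seen as before. Let $F_1,\dots,F_n\in\F^{(0)}_\loc(M)$ be linearly independent and of definite parity, and put $\Phi=(F_1,\dots,F_n)=\sum_I\theta^I\Phi^I$. By linear independence the vectors $\Phi^I(\ph)$, taken over all $N$, $I$ and $\ph$, span $\CC^n$. Suppose that $P(\Phi)=0$, where $P$ is a polynomial in graded commuting variables $y_i$ with the parities of the $F_i$.

Let $W_N\subset(\Lambda_N\otimes\CC)^n$ be the real span of $\Phi(\E_N(M))$. The coordinates of $\Phi$ in a basis of $W_N$ are linearly independent real local functionals on $\E_N(M)$ which vanish at $0$. Each Grassmann coefficient of $P|_{W_N}$ is an ordinary polynomial in these coordinates. By Theorem \ref{main} and Remark \ref{bundles}, $P$ vanishes on all of $W_N$, and hence so does each homogeneous part $P_d$. In particular $P_0=0$.

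For $d\geq1$ write $P_d=\sum p_{i_1\dots i_d}\,y_{i_1}\cdots y_{i_d}$ with graded symmetric coefficients, and regard $p$ as a $d$-linear form on $\CC^n$. Take any configurations $\ph_1,\dots,\ph_d$, and rename their generators so that they use consecutive disjoint blocks in one $\Lambda_N$. Then $P_d\big(\sum_kt_k\Phi(\ph_k)\big)=0$ for all real $t_k$. The coefficient of $t_1\cdots t_d$ gives
\[
d!\sum_{I_1,\dots,I_d}\theta^{I_1}\cdots\theta^{I_d}\;p\big(\Phi^{I_1}(\ph_1),\dots,\Phi^{I_d}(\ph_d)\big)=0\,,
\]
where $I_k$ runs over the subsets of the $k$th block. These Grassmann monomials are linearly independent. So $p$ vanishes whenever its arguments are taken from a spanning set of $\CC^n$, and therefore $P_d=0$.
\end{proof}

\end{document}
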